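\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cT{\mathcal{T}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cY{\mathcal{Y}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\title{The semilinear heat equation on sparse random graphs\\ over infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the large-graph limit of the semilinear heat equation on sparse $W$-random graphs is valid uniformly on the time interval $[0,\infty)$. The reaction may have any number of stable states, and nothing is assumed about the steady states of the limit. The result holds when the mean degree diverges, where the limit is a nonlocal diffusion equation. It also holds, for random initial data, when the mean degree is bounded, where the limit is an equation on a Galton--Watson tree. Both cases include power law graphs with any exponent greater than two. The only obstruction is a jump of the final mean value of the limiting solution as a function of the parameters, and every strictly increasing curve of parameters contains at most countably many such jumps. The proof also shows that the outcome of majority dynamics on $G(n,c/n)$ is local for all but countably many initial densities.
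\end{abstract}

\section{Introduction}

Many processes on networks, such as the invasion of a species or the spread of an opinion, combine diffusion along the edges with a local reaction that has several stable states. The basic model of this kind on a graph $\Gamma_n$ with nodes $[n]=\{1,\dots,n\}$ is
\begin{equation}\label{heat}
\dot u_{ni}=\frac1{\deg(i)}\sum_{j\sim i}D(u_{nj}-u_{ni})+f(u_{ni})+s,\qquad i\in[n].
\end{equation}
For $D(u)=u$ this is the semilinear heat equation with a constant source $s$. The Allen--Cahn nonlinearity $f(u)=a(u-u^3)$, $a>0$, is a typical reaction. The main question about \eqref{heat} concerns its final state: which of the stable states takes over, and what pattern remains if none does.

For large $n$ one would like to answer this question from a limiting model. Medvedev \cite{Med14} showed that on dense graphs such systems are approximated by a nonlocal equation
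\begin{equation}\label{climit}
\partial_tu(x,t)=\int_IU(x,y)D\big(u(y,t)-u(x,t)\big)\,dy+f(u(x,t))+s .
\end{equation}
Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM} justified this limit on sparse random graphs of diverging mean degree, with power law graphs as the principal example. Later extensions include \cite{Med19,ZSD}. When the mean degree stays bounded, the limit is instead the original system posed on a Galton--Watson tree \cite{ORS,LRW,Ram}.

These theorems hold on a fixed interval $[0,T]$ and do not determine the final state. A vanishing fraction of atypical nodes could start a front that sweeps the graph at a time that diverges with $n$. The long-time results known to us rest on a stability hypothesis, such as convexity \cite{BW} or a known stable set of stationary states \cite{Cop}. Likewise, steady states of the limit are known to persist on large graphs when they are nondegenerate \cite{BHW}. For a multistable reaction such information is rarely available. Nonlocal bistable equations can have continua of discontinuous steady states \cite{BC}, and their flows do not smooth.

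In this paper we show that no stability hypothesis is needed. Let $\theta$ be the final mean value of the limiting solution. It is a monotone function of the source and of the initial data. We prove that the approximation holds uniformly for $t\in[0,\infty)$, along all parameter sequences tending to a given point, if and only if $\theta$ is continuous at that point. At such a point the limits $n\to\infty$ and $t\to\infty$ commute, and the network settles to any given accuracy in a time independent of its size.

For bounded degree the proof rests on a general theorem about monotone automata, which also applies to majority dynamics. Benjamini, Chan, O'Donnell, Tamuz, and Tan \cite{BCOTT} showed that on $G(n,c/n)$ most opinions reach period at most two in bounded time, at least temporarily. They suggested that for bounded degree the eventual opinion of a node is a local function of the initial opinions. We prove this for all but countably many initial densities $p$. This reduces their conjecture that no majority emerges on $G(n,c/n)$ at $p=1/2$ to a continuity question on the tree, which we do not settle. For recent progress when the degree diverges, see \cite{GS}.

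Several ideas come from earlier work. That monotonicity leaves only countably many exceptional points on an ordered curve is a principle of Hirsch \cite{Hir}, whose theory requires compactness that is absent here. Describing a subtree by its response to a prescribed trajectory is the dynamic cavity method of Kanoria and Montanari \cite{KM}. The closest precedent is Riordan's work on the $k$-core \cite{Rio}. From it we take the idea of using continuity in a parameter to make a tree recursion tolerate one failure in a distant generation. His recursion has two states. General recursions with finitely many states were treated in \cite{CLR} under a stability hypothesis. Our messages are maps between infinite trajectories, which need not be monotone in time. The main new steps are to show that these maps take only countably many values and to dominate them by a finite recursion that tolerates failures.

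In the next section we define the models and state the main results. In Section~\ref{sec.ivp} we trap the solutions by a finite-state automaton and reduce the main results to a pair of late-time bounds. These bounds are proved in Section~\ref{sec.div} for diverging mean degree and in Section~\ref{sec.bdd} for bounded mean degree. The last section gives an example in which the approximation fails at a jump of $\theta$ and discusses the scope of the results.

\section{The model}\label{sec.model}

\subsection{The random graph model}

Let $I=(0,1]$, and let $W:I^2\to[0,\infty)$ be symmetric and measurable. Put
$$
d(x)=\int_IW(x,y)\,dy,\qquad U(x,y)=W(x,y)/d(x).
$$
Let $\rho_n\to0$ and $n\rho_n\to c\in(0,\infty]$. The nodes of $\Gamma_n$ receive independent uniform labels $x_i\in I$. Given the labels, each pair of distinct nodes $i,j$ is joined independently with probability $\min\{1,\rho_nW(x_i,x_j)\}$ (cf.~\cite{BCCZ,BJR}). We write w.h.p.\ for ``with probability tending to one as $n\to\infty$'', and $|\cdot|$ for cardinality or Lebesgue measure. We use the following assumptions.
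\begin{description}
\item[W-1)] $\int_{I^2}W=1$, and $0<d(x)<\infty$ for all $x$.
\item[W-2)] For every $\eps>0$ there is $\eta>0$ such that every measurable $B_0\subset I$ with $|B_0|<\eta$ lies in a set $B$ with $|B|<\eps$ and $\int_BU(x,y)\,dy\le\eps$ for all $x\notin B$.
\item[W-3)] $W(x,y)\le C_W\,d(x)d(y)$ for some constant $C_W$.
\end{description}
Throughout the paper, we assume \textbf{W-1)} and \textbf{W-2)} if $c=\infty$, and \textbf{W-1)} and \textbf{W-3)} if $c<\infty$.

\begin{lem}\label{lem.W}
Condition \textbf{W-2)} holds if $U\in L^2(I^2)$, and also if \textbf{W-3)} holds.
\end{lem}
\begin{proof}
Under \textbf{W-3)} we have $\int_BU(x,y)dy\le C_W\int_Bd$, so we can take $B=B_0$. If $U\in L^2$, choose $\eta<\eps/2$ such that $\int_{I\times B}U^2\le\eps^2/2$ whenever $|B|\le2\eta$. The sets $B_{k+1}=B_0\cup\{x:\int_{B_k}U(x,y)dy>\eps\}$ increase. By induction and the Chebyshev and Cauchy--Schwarz inequalities,
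$$
|B_{k+1}|\le\eta+\eps^{-2}|B_k|\int_{I\times B_k}U^2\le2\eta .
$$
Take $B=\bigcup_kB_k$.
\end{proof}

\begin{ex}
The power law graphon $W(x,y)=(1-\alpha)^2(xy)^{-\alpha}$ satisfies all three conditions for every $\alpha\in(0,1)$. Its degree exponent is $1+1/\alpha$. After normalization, so does every bounded $W$ with $\inf d>0$. This includes Erd\H{o}s--R\'enyi and stochastic block graphs. All kernels admitted in \cite{KVM} have $U\in L^2(I^2)$.
\end{ex}

For $c<\infty$, let $\cT$ be the following locally finite random tree. Its root $o$ has a uniform label. The labels of the children of a node with label $x$ form a Poisson process of intensity $cW(x,y)dy$. We write $|v|$ for the generation of a node $v$. The nodes of $\Gamma_n$ and $\cT$ also carry independent uniform marks $\omega_v\in I$. The next two lemmas collect the standard facts that we need.

\begin{lem}\label{lem.local}
\textbf{A)} If $c=\infty$, then for every bounded measurable $\psi$,
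$$
\frac1{n\rho_n}\sum_{j\sim1}\psi(x_1,x_j)\to\int_IW(x_1,y)\psi(x_1,y)\,dy\quad\text{in }L^1(\P).
$$
\textbf{B)} If $c<\infty$, then for every $r$ the balls of radius $r$ around nodes $1$ and $2$, with their labels and marks, converge jointly in total variation to two independent copies of the ball around $o$ in $\cT$. The variables $\deg(1)$ are uniformly integrable.
\end{lem}
\begin{proof}
\textbf{A)} Given $x_1$, the contributions of $j=2,\dots,n$ are independent. The conditional mean converges in $L^1$ by dominated convergence, and the conditional variance is at most $\|\psi\|_\infty^2d(x_1)/(n\rho_n)$.

\textbf{B)} Fix a rooted tree $\tau$ of height at most $r$, with $m+1$ nodes and labels $y_v$. Write $\pi_n=\min\{1,\rho_nW\}$. The probability density for the ball around node $1$ to be $\tau$ with these labels is
$$
\frac{(1+o(1))\,n^m}{|\operatorname{Aut}\tau|}\prod_{\{v,w\}\in E(\tau)}\pi_n(y_v,y_w)\,
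\Big(\int_I\prod_{|v|<r}\big(1-\pi_n(y_v,y)\big)dy\Big)^{n-m-1}.
$$
It converges pointwise to $|\operatorname{Aut}\tau|^{-1}\prod cW(y_v,y_w)\prod_{|v|<r}e^{-cd(y_v)}$, the corresponding density for $\cT$. Scheff\'e's lemma gives convergence in total variation. The computation for two roots is the same. Uniform integrability follows from convergence in law and $\E\deg(1)\le n\rho_n\to c=\E\deg(o)$.
\end{proof}

As a local limit of finite graphs, $\cT$ satisfies the mass transport principle \cite{AL}:
\begin{equation}\label{mtp}
\E\sum_v\Xi(o,v)=\E\sum_v\Xi(v,o)
\end{equation}
for every nonnegative measurable function $\Xi$ of the marked tree with two distinguished nodes. In particular, a property that holds almost surely (a.s.) at the root holds a.s.\ at every node.

\begin{lem}\label{lem.sparse}
Suppose the edges of a random graph on $[n]$ are independent and have probabilities at most $A\beta_n/n$, where $\beta_n\ge\beta>1$. Then there is $\eta=\eta(A,\beta)>0$ such that w.h.p.\ every set of $j$ nodes, $1\le j\le\eta n$, spans fewer than $\beta_nj$ edges.
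\end{lem}
\begin{proof}
For small $\eta$, the union and Chernoff bounds show that the probability of failure is at most
$$
\sum_{j\le\eta n}\Big(\frac{en}j\Big)^j\Big(\frac{eAj}{2n}\Big)^{\beta_nj}\le\sum_{j\le\eta n}\Big[C\Big(\frac jn\Big)^{\beta-1}\Big]^j .
$$
The $j$th term tends to $0$, and it is at most $2^{-j}$ if $\eta$ is small enough.
\end{proof}

\subsection{The dynamical model}

We assume that $D$ and $f$ are locally Lipschitz, that $D$ is odd and nondecreasing, and that $f(u)\to\mp\infty$ as $u\to\pm\infty$. At an isolated node the diffusion term in \eqref{heat} is zero. The initial data are bounded, and by an affine change of $u$ we take their values in $[0,1]$.

If $c=\infty$, the limiting model is \eqref{climit}. For a measurable $g:I\to[0,1]$ we set
$$
u(x,0)=g(x),\qquad u_{ni}(0)=g(x_i).
$$

If $c<\infty$, the limiting model is equation \eqref{heat} on $\cT$, with solution $(u_v(t))$. On both $\Gamma_n$ and $\cT$, the initial value at a node $v$ is $g_p(x_v,\omega_v)$. Here the functions $g_p:I^2\to[0,1]$, $p\in(0,1)$, are nondecreasing in $p$ and depend continuously on $p$ in $L^1(I^2)$. They increase strictly in the sense that
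\begin{equation}\label{strict}
\inf_{x\in I}\big|\{\omega:\ g_p(x,\omega)\le a<g_{p'}(x,\omega)\}\big|>0\qquad\text{for all }a\in(0,1),\ p<p'.
\end{equation}

\begin{ex}
These conditions hold for Bernoulli data $g_p=\one_{\{\omega\le p\}}$. They hold for $g_p=\omega^{(1-p)/p}$, which gives uniform data at $p=1/2$. They also hold for any deterministic profile $g(x)$ in which each node is reset to a Bernoulli$(p)$ value with a fixed probability, however small.
\end{ex}

\begin{df}
The \emph{response} of the limiting model is
$$
\theta(s)=\int_I\limsup_{t\to\infty}u(x,t)\,dx\quad(c=\infty),\qquad
\theta(s,p)=\E\limsup_{t\to\infty}u_o(t)\quad(c<\infty).
$$
A \emph{tipping point} is a point of discontinuity of $\theta$.
\end{df}

By Lemma~\ref{lem.comp} below, $\theta$ is nondecreasing in each variable. Thus, for $c=\infty$ there are at most countably many tipping points. For $c<\infty$, the point $(s,p)$ is a tipping point exactly when the limits of $\theta(s-\delta,p-\delta)$ and $\theta(s+\delta,p+\delta)$ as $\delta\downarrow0$ differ. For two points that are strictly ordered in both coordinates, the open intervals between these limits are disjoint. Hence a curve along which $s$ and $p$ strictly increase contains at most countably many tipping points. By Fubini's theorem, the tipping points form a set of measure zero.

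\subsection{The main results}

\begin{thm}\label{thm.div}
Let $c=\infty$, and suppose that $s$ is not a tipping point. Then $u(x,t)$ converges to a steady state as $t\to\infty$ for almost every (a.e.)\ $x$. For every sequence $s_n\to s$, the solutions of \eqref{heat} with source $s_n$ satisfy
\begin{equation}\label{main-div}
\lim_{n\to\infty}\E\,\frac1n\sum_{i=1}^n\ \sup_{t\ge0}\,|u_{ni}(t)-u(x_i,t)|^2=0 .
\end{equation}
If $s$ is a tipping point, then \eqref{main-div} fails for some sequence $s_n\to s$.
\end{thm}

In particular, \eqref{main-div} holds with $s_n\equiv s$ for all but countably many $s$, however slowly the mean degree diverges.

By a \emph{test functional} we mean a bounded function of a bounded continuous path on $[0,\infty)$ that is measurable with respect to the evaluations and Lipschitz in the supremum norm. It may depend on the final value of the path.

\begin{thm}\label{thm.bdd}
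Let $c<\infty$, and suppose that $(s,p)$ is not a tipping point. Then a.s.\ the solution on $\cT$ converges at every node to a steady state. For every sequence $(s_n,p_n)\to(s,p)$, the corresponding solutions of \eqref{heat} satisfy
\begin{equation}\label{main-bdd}
\frac1n\sum_{i=1}^nH(u_{ni})\to\E H(u_o)\quad\text{in probability, for every test functional }H .
\end{equation}
If $(s,p)$ is a tipping point, then \eqref{main-bdd} fails for some sequence $(s_n,p_n)\to(s,p)$.
\end{thm}

In both cases the proof shows that, away from the tipping points, the network settles in a time that does not depend on $n$:
\begin{equation}\label{settle}
\lim_{T\to\infty}\limsup_{n\to\infty}\E\sup_{t\ge T}|u_{n1}(t)-u_{n1}(T)|=0 .
\end{equation}

Our last result concerns majority dynamics. At each time $k$, every node $v$ replaces its opinion $X_v(k)\in\{0,1\}$ by the majority opinion of its neighbors, and keeps it in case of a tie.

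\begin{thm}\label{thm.maj}
Let $c<\infty$, and let the initial opinions be independent Bernoulli$(p)$ variables. Suppose that the nondecreasing function $\vartheta(p)=\E\lim_k\big(X_o(k)+X_o(k+1)\big)$, defined on $\cT$, is continuous at $p\in(0,1)$. Then on $\Gamma_n$
$$
\lim_{T\to\infty}\limsup_{n\to\infty}\P\big(X_{n1}(k+2)\ne X_{n1}(k)\text{ for some }k\ge T\big)=0 ,
$$
and the fraction of nodes with $\lim_kX_{ni}(2k)=1$ converges in probability to $\P(\lim_kX_o(2k)=1)$.
\end{thm}

\section{The initial value problem and its discretization}\label{sec.ivp}

\subsection{The comparison principle}

A \emph{network} is either a locally finite graph or the interval $I$ with the kernel $U$. For a site $v$ of a network, let $F^s_v(u)$ denote the right-hand side of \eqref{heat} or \eqref{climit}.

Fix a compact interval that contains all sources under consideration. Choose an integer $M\ge1$ with $f(M)+s<0<f(-M)+s$ on this interval. We change $f$ outside $[-M,M]$ and $D$ outside $[-2M,2M]$ so that both are globally Lipschitz and $D$ remains odd and nondecreasing. Let $\Lambda\ge1$ bound the sum of their Lipschitz constants. Then $F^s$ is $2\Lambda$-Lipschitz on the space of bounded measurable functions with the supremum norm. Picard iteration gives a unique global solution on every network.

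\begin{lem}\label{lem.comp}
Let $u$ and $\bar u$ be bounded on bounded time intervals and locally Lipschitz in $t\ge t_0$, with $u(t_0)\le\bar u(t_0)$. Suppose that at each site $v$,
$$
\dot u_v-F_v^s(u)\le\dot{\bar u}_v-F_v^s(\bar u)
$$
for a.e.\ $t$ at which $u_v>\bar u_v$. Then $u\le\bar u$ for all $t\ge t_0$.
\end{lem}
\begin{proof}
Let $e(t)$ be the supremum of $(u_v-\bar u_v)_+$ over all sites and all times up to $t$. Since $D$ is nondecreasing, $F^s_v(u)-F^s_v(\bar u)\le\Lambda e(t)$ whenever $u_v>\bar u_v$. Hence $e(t)\le\Lambda\int_{t_0}^te$, and so $e=0$.
\end{proof}

It follows that solutions stay in $[-M,M]$, so that the changes to $f$ and $D$ do not affect them. Solutions are also nondecreasing in the source and in the initial data.

\subsection{Finite time intervals}

The next lemma is a version of the known finite-time limits \cite{KVM,Med19,ORS,LRW}. We include a proof because our assumptions differ.

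\begin{lem}\label{lem.finite}
Let $T<\infty$, and let the parameters converge to any point. If $c=\infty$, then \eqref{main-div} holds with the supremum restricted to $[0,T]$. If $c<\infty$, then \eqref{main-bdd} holds for test functionals that depend only on the path on $[0,T]$.
\end{lem}
\begin{proof}
Let $c=\infty$. Put
$$
e_i(t)=\sup_{\tau\le t}|u_{ni}(\tau)-u(x_i,\tau)|,\qquad
r_i(t)=\big|F_i^{s_n}\big((u(x_j,t))_j\big)-F^s_{x_i}(u(\cdot,t))\big|,
$$
where the first $F$ is taken on $\Gamma_n$ and the second on $I$. Then
$$
\deg(i)e_i(t)\le\int_0^t\Big(\Lambda\deg(i)e_i+\Lambda\sum_{j\sim i}e_j+\deg(i)r_i\Big)d\tau .
$$
Summing over $i$ and using exchangeability and Gronwall's inequality, we obtain
$$
\E\frac{\deg(1)}{n\rho_n}e_1(T)\le e^{2\Lambda T}\int_0^T\E\frac{\deg(1)}{n\rho_n}r_1(t)\,dt .
$$
By Lemma~\ref{lem.local}, $\deg(1)/(n\rho_n)\to d(x_1)>0$ in $L^1$, and the bounded variables $r_1(t)$ tend to $0$ in probability. Therefore $\E\,d(x_1)e_1(T)\to0$. Since $e_1$ is bounded, $\E e_1(T)^2\to0$.

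Let $c<\infty$. The Picard iterates converge on $[0,T]$ uniformly over all graphs, initial data, and sources. At a given node, each iterate depends only on a ball of fixed radius. It is continuous in the source and in the initial values on this ball. On a ball in $\cT$ the labels and marks have absolutely continuous laws, so $g_{p_n}\to g_p$ in probability at each of its nodes. Lemma~\ref{lem.local} now shows that the first two moments of the average in \eqref{main-bdd} tend to $\E H(u_o)$ and $(\E H(u_o))^2$.
\end{proof}

\subsection{A finite-state approximation}

Let $h$ be the reciprocal of a positive integer and let $S=h^2\mathbb Z\cap[-M,M]$. Denote by $\operatorname{rd}(a)$ the point of $S$ nearest to $a$, with ties broken downward. For a source $b$, define an automaton on any network by
\begin{equation}\label{aut}
X_v(0)=\operatorname{rd}(u_v(0)),\qquad X_v(k+1)=\operatorname{rd}\big(X_v(k)+hF^b_v(X(k))\big).
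\end{equation}
Let $\tilde X(t)$ be the piecewise linear function with $\tilde X(kh)=X(k)$. A small change of the source absorbs the discretization error for all time.

\begin{lem}\label{lem.aut}
Let $s<s'$ and $\delta=(s'-s)/3$. The following statements hold for all sufficiently small $h$ and all $b\in[s+\delta,s'-\delta]$.
\begin{description}
\item[A)] The update \eqref{aut} is order preserving. On every network, the solutions $u^s$ and $u^{s'}$ with initial data $u(0)$ satisfy
$$
u^s(t)-h^2\le\tilde X(t)\le u^{s'}(t)+h^2,\qquad t\ge0 .
$$
\item[B)] On $I$, the sequence $X_x(k)$ is eventually constant for a.e.\ $x$. The same holds a.s.\ at every node of $\cT$, whenever the initial value of a node is a function of its label and mark.
\end{description}
\end{lem}
\begin{proof}
\textbf{A)} If $h\Lambda\le1$, the map $X\mapsto X+hF^b(X)$ is order preserving. It therefore preserves the set of functions with values in $[-M,M]$, and the rounding error in \eqref{aut} is at most $h^2/2$. For $t\in(kh,kh+h)$ we get
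$$
\tfrac{d}{dt}\tilde X=F^b(X(k))+O(h)=F^b(\tilde X\pm h^2)+O(h),
$$
uniformly over networks, sites, and times. For small $h$, the function $\tilde X+h^2$ is thus a supersolution for the source $s$, and $\tilde X-h^2$ is a subsolution for the source $s'$. Apply Lemma~\ref{lem.comp}.

\textbf{B)} For a function $\Xi(v,w)$ of two sites, let $\int\Xi\,d\nu$ mean $\int_{I^2}W\Xi$ on $I$ and $\E\sum_{w\sim o}\Xi(o,w)$ on $\cT$. The measure $\nu$ is finite and symmetric, by the symmetry of $W$ or by \eqref{mtp}. Let $G'=D$ and $V'=f+b$, and put
$$
\mathcal E(X)=\int\Big(\tfrac12G(X_w-X_v)-V(X_v)\Big)d\nu .
$$
Write $X=X(k)$ and $\Delta=X(k+1)-X(k)$. Since $X_v\in S$, rounding gives $|\Delta_v-hF_v^b(X)|\le|hF_v^b(X)|$, that is, $\Delta_v^2\le2hF^b_v(X)\Delta_v$. By Taylor's formula, the symmetry of $\nu$, and the oddness of $D$,
$$
\mathcal E(X+\Delta)-\mathcal E(X)\le\int\big(-F^b_v(X)\Delta_v+\Lambda\Delta_v^2\big)d\nu\le-\Big(\frac1{2h}-\Lambda\Big)\int\Delta_v^2\,d\nu .
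$$
As $\mathcal E$ is bounded, the sum of $\int\Delta_v^2d\nu$ over $k$ is finite for $h<1/(2\Lambda)$. A nonzero $|\Delta_v|$ is at least $h^2$. This proves the claim on $I$, and at the root of $\cT$ if it is not isolated. An isolated root iterates a nondecreasing map of the finite set $S$, so its state is eventually constant as well.
\end{proof}

Letting $t\to\infty$ and then $h\to0$, we see that in both limiting models, at a.e.\ point or a.s.\ at every node,
\begin{equation}\label{order}
\limsup_{t\to\infty}u^s_v(t)\le\liminf_{t\to\infty}u^{s'}_v(t)\qquad\text{if }s<s' .
\end{equation}

\subsection{Reduction to late-time bounds}

In the rest of this section, the parameter $p$ is to be omitted when $c=\infty$. The following theorem is proved in Sections~\ref{sec.div} and~\ref{sec.bdd}.

\begin{thm}\label{thm.late}
If $s<s'$ and $p<p'$, then
\begin{align}
\lim_{T\to\infty}\limsup_{n\to\infty}\E\sup_{t\ge T}u^{s,p}_{n1}(t)&\le\theta(s',p'),\label{late-up}\\
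\lim_{T\to\infty}\liminf_{n\to\infty}\E\inf_{t\ge T}u^{s',p'}_{n1}(t)&\ge\theta(s,p).\label{late-low}
\end{align}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm.div} and~\ref{thm.bdd}]
Suppose that $\theta$ is continuous at $(s,p)$. By \eqref{order}, the mean of $\liminf_tu$ is at least $\theta(s-\delta,p)$ for every $\delta>0$. It therefore equals the mean of $\limsup_tu$, and the limiting solution converges. By dominated convergence $F^s_v(u(t))\to F_v^s(u(\infty))$, so $u(\infty)$ is a steady state.

For large $n$, the point $(s_n,p_n)$ lies between $(s-\delta,p-\delta)$ and $(s+\delta,p+\delta)$. By Lemma~\ref{lem.comp} and Theorem~\ref{thm.late}, the left-hand side of \eqref{settle} is at most
$$
\theta(s+2\delta,p+2\delta)-\theta(s-2\delta,p-2\delta).
$$
Letting $\delta\to0$ proves \eqref{settle}. We may therefore stop both the finite and the limiting trajectories at time $T$, with an error in the supremum norm whose mean tends to $0$ as $n\to\infty$ and then $T\to\infty$. Lemma~\ref{lem.finite} gives \eqref{main-div} and \eqref{main-bdd}.

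Now let $(s,p)$ be a tipping point. There are continuity points $(s^{(k)},p^{(k)})\to(s,p)$, lying on the diagonal through $(s,p)$, at which $\theta$ tends to some $\theta'\ne\theta(s,p)$. At the $k$th point, $\E\limsup_tu_{n1}(t)\to\theta(s^{(k)},p^{(k)})$ by what we have just proved. If $k=k(n)\to\infty$ slowly enough, this expectation tends to $\theta'$. Along this sequence \eqref{main-div}, respectively \eqref{main-bdd}, fails.
\end{proof}

\section{Diverging mean degree}\label{sec.div}

In this section we prove Theorem~\ref{thm.late} for $c=\infty$. The final state of the automaton on $I$ provides a stationary barrier on $\Gamma_n$, except on a small set of nodes. The next lemma allows us to isolate that set.

\begin{lem}\label{lem.trap}
For every $\eps\in(0,1)$ there is $\eta>0$ such that w.h.p.\ the following holds. Every $Z_0\subset[n]$ with $|Z_0|\le\eta n$ lies in a set $Z$ with $|Z|\le\eps n$, such that each $i\notin Z$ has at most $\eps\deg(i)$ neighbors in $Z$.
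\end{lem}
\begin{proof}
The measure of
$$
B_0=\Big\{x:\ d(x)<1/L\ \text{ or }\int_IU(x,y)\one_{\{W(x,y)>L\}}dy>\eps/4\Big\}
$$
tends to $0$ as $L\to\infty$. Fix $L$ so large that \textbf{W-2)}, with $\eps/4$ in place of $\eps$, gives a set $B\supset B_0$. Call an edge $\{i,j\}$ light if $W(x_i,x_j)\le L$. Call a neighbor $j$ of $i$ bad if $x_j\in B$ or if $\{i,j\}$ is not light. Let $Z_1$ consist of the nodes $i$ with $x_i\notin B$ that have degree less than $n\rho_n/(2L)$ or more than $\frac34\eps\deg(i)$ bad neighbors. By Lemma~\ref{lem.local}, $\E|Z_1|=o(n)$.

Given the labels, apply Lemma~\ref{lem.sparse} to the light edges with $\beta_n=\eps n\rho_n/(16L)$. Let $\eta'$ be the resulting constant, and put $\eta=\min\{\eta',\eps\}/8$. W.h.p.\ $|Z_1|\le\eta n$.

Starting from $Z_0\cup Z_1$, add one at a time any node that has at least $2\beta_n$ light edges to the current set. If the set doubled in size, it would span at least $\beta_n$ light edges per node, contrary to Lemma~\ref{lem.sparse}. So the process stops at a set $Z_2$ with $|Z_2|\le4\eta n$.

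Put $Z=Z_2\cup\{i:x_i\in B\}$. W.h.p.\ $|Z|\le\eps n$. A node $i\notin Z$ has at most $\frac34\eps\deg(i)+2\beta_n\le\eps\deg(i)$ neighbors in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.late} for $c=\infty$]
Take $\delta$, $h$, and $b$ as in Lemma~\ref{lem.aut}, and let $X(\infty)$ be the final state of the automaton on $I$. Once $X_x(k)$ has stopped changing, $|F^b_x(X(k))|\le h/2$. By dominated convergence, $|F^b(X(\infty))|\le h/2$ a.e. Put $\psi=X(\infty)+2h^2$. For small $h$ we have
$$
F^s(\psi)\le-\delta/2\ \text{ a.e.},\qquad\int_I\psi\le\theta(s')+3h^2 .
$$
Let $Z_0$ be the set of nodes $i$ at which $u^s_{ni}(T)>\psi(x_i)$ or $F^s_i\big((\psi(x_j))_j\big)>-\delta/4$. By Lemmas~\ref{lem.local} and~\ref{lem.finite},
$$
\limsup_{n\to\infty}\E|Z_0|/n\le\big|\{x:\ u^s(x,T)>X_x(\infty)+h^2\}\big| .
$$
By Lemma~\ref{lem.aut}, the right-hand side tends to $0$ as $T\to\infty$.

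Fix $\eps<\min\{1,\delta/(8\Lambda M)\}$. If $T$ is large, then with probability at least $1-\eps-o(1)$ Lemma~\ref{lem.trap} applies to $Z_0$ and gives a set $Z$. Define $\bar u_i=M$ for $i\in Z$ and $\bar u_i=\psi(x_i)$ otherwise. For $i\notin Z$,
$$
F_i^s(\bar u)\le-\delta/4+2M\Lambda\eps\le0 ,
$$
and for $i\in Z$ we always have $u^s_{ni}\le\bar u_i$. Lemma~\ref{lem.comp} gives $u^s_n(t)\le\bar u$ for all $t\ge T$. Averaging over the nodes, we find
$$
\limsup_{n\to\infty}\E\sup_{t\ge T}u_{n1}^s(t)\le\theta(s')+3h^2+4M\eps .
$$
This proves \eqref{late-up}. The function $X(\infty)-2h^2$ is a strict subsolution for the source $s'$, and its integral is at least $\theta(s)-3h^2$. The same argument with the inequalities reversed proves \eqref{late-low}.
\end{proof}

\section{Bounded mean degree}\label{sec.bdd}

From now on $c<\infty$. Lemma~\ref{lem.trap} is no longer available, because a single neighbor can change the fate of a node. We construct a barrier for the responses of whole subtrees instead.

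\subsection{Monotone automata}

Let $S\subset\R$ be any finite set containing $0$ and $1$. Consider an automaton
$$
X_v(k+1)=\Phi\big(X_v(k);(X_w(k))_{w\sim v}\big)\in S,
$$
where $\Phi$ is symmetric in the states of the neighbors. An \emph{initial law} is a measurable family $\lambda=(\lambda_x)_{x\in I}$ of probability measures on $S\cap[0,1]$. Given the graph and the labels, the initial values $a_v$ are independent with laws $\lambda_{x_v}$. We write $\lambda\prec\lambda'$ if there is $\kappa\in(0,1)$ with
\begin{equation}\label{prec}
\lambda'_x([a,1])\ge\lambda_x([a,1])+\kappa\qquad\text{for all }x\in I,\ a\in S\cap(0,1].
\end{equation}
We make the following assumptions.
\begin{description}
\item[A-1)] $\Phi$ is nondecreasing in every argument.
\item[A-2)] The value $\varphi(a)=\Phi(a;a,\dots,a)$ does not depend on the number of neighbors. Moreover, there is $K\ge1$ such that $\Phi(a;a,\dots,a,a')=\varphi(a)$ for all $a,a'\in S$ when there are $K+1$ neighbors.
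\item[A-3)] For every initial law, a.s.\ each node of $\cT$ satisfies $X_v(k+2)=X_v(k)$ for all large $k$.
\end{description}

The main result of this section compares entire trajectories on $\Gamma_n$ and on $\cT$.

\begin{thm}\label{thm.aut}
Assume \textbf{A-1)}--\textbf{A-3)}, and let $\lambda\prec\lambda'$. Then for every bounded nondecreasing Borel function $H$ of the trajectory,
$$
\limsup_{n\to\infty}\E H(X^\lambda_{n1})\le\E H(X_o^{\lambda'}),\qquad
\liminf_{n\to\infty}\E H(X^{\lambda'}_{n1})\ge\E H(X_o^{\lambda}).
$$
\end{thm}

The reflection $a\mapsto1-a$ preserves the assumptions and exchanges the two inequalities, so we prove only the first. The proof is completed in \S\ref{sec.transfer}.

\subsection{Messages}

Let $\underline\xi(k)=\varphi^k(0)$ and $\overline\xi(k)=\varphi^k(1)$, and let $\cY$ be the set of $S$-valued sequences between $\underline\xi$ and $\overline\xi$. All trajectories lie in $\cY$.

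A \emph{message} is a nondecreasing map $m:\cY\to\cY$ such that $m(\xi)(k)$ depends only on $\xi(0),\dots,\xi(k-1)$. The set $\cM$ of messages is a closed subset of a countable product of finite sets. It is a lattice under the pointwise order, with least element $\bot\equiv\underline\xi$ and greatest element $\top\equiv\overline\xi$.

Given an initial value $a$ and messages $m_1,\dots,m_j$, let $\Psi(a;m_1,\dots,m_j)$ be the map $\xi\mapsto\zeta$ defined by
\begin{equation}\label{Psi}
\zeta(0)=a,\qquad\zeta(k+1)=\Phi\big(\zeta(k);\,\xi(k),m_1(\zeta)(k),\dots,m_j(\zeta)(k)\big).
\end{equation}
Let $\Psi_0(a;m_1,\dots,m_j)\in\cY$ be the sequence obtained when the argument $\xi(k)$ is omitted. By induction on $k$, $\Psi$ takes values in $\cM$, and both $\Psi$ and $\Psi_0$ are nondecreasing in all arguments.

On a locally finite graph, consider the following recursion for messages on directed edges:
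\begin{equation}\label{rec}
R_{v\to w}=\Psi\big(a_v;(R_{z\to v})_{z\sim v,\,z\ne w}\big).
\end{equation}
The values of the right-hand side up to time $k$ involve the incoming messages only up to time $k-1$. Hence \eqref{rec} has a unique solution, and iteration from any starting point converges to it coordinatewise. Induction on $k$ gives $X_v=R_{v\to w}(X_w)$ for all directed edges at once, and then
\begin{equation}\label{read}
X_v=\Psi_0\big(a_v;(R_{z\to v})_{z\sim v}\big).
\end{equation}
These identities also hold on graphs with cycles.

In a rooted tree, let $R_v$ be the message from $v$ to its parent, and let $R=\Psi(a_o;(R_z)_{|z|=1})$ be the \emph{root message}. Let $X^\xi$ be the evolution in which the root has one extra neighbor with the prescribed trajectory $\xi$. Then $R(\xi)=X_o^\xi$.

A \emph{star} is a rooted tree consisting of a root and $K$ leaves. By \textbf{A-2)}, the root message of a star is $\top$ if all its initial values are $1$, and $\bot$ if they are all $0$.

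We now interpolate between the initial laws. By \eqref{prec}, $\lambda_x(\{0\})\ge\kappa$. For $q\in[0,1]$ put
$$
\lambda^q=\lambda+q\kappa(\delta_1-\delta_0).
$$
Then $\lambda^0=\lambda$, and $\lambda'$ stochastically dominates every $\lambda^q$. To realize $\lambda^q$, declare each node \emph{flexible} independently with probability $\kappa$. Flexible nodes receive Bernoulli$(q)$ values, coupled monotonically in $q$. The other nodes receive values with law $(\lambda_x-\kappa\delta_0)/(1-\kappa)$.

Let $\P^q$ be the law of $\cT$ with these data. Let $\P^q_x$ and $\P^q_*$ be the corresponding laws when the root label has density $U(x,\cdot)$ and $d$, respectively. Thus $\P_x^q$ is the law of the subtree at a child of a node with label $x$. The laws $\P^q$ and $\P^q_*$ have the same null sets, and
\begin{equation}\label{Px}
\P^q_x\le C_W\P^q_*,\qquad\int_I\P_x^q\,d(x)\,dx=\P^q_* .
\end{equation}

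\begin{lem}\label{lem.count}
There is a countable set $\cM_0\subset\cM$ such that $\P^q(R\in\cM_0)=1$ for a.e.\ $q\in(0,1)$.
\end{lem}
\begin{proof}
Put $Y_v(k)=X_v(k)+X_v(k+1)$. A superscript $z,a$ means that the initial value at $z$ is set to $a$. The variable $Y_o(k)$ depends on finitely many initial values. Conditionally on everything except the flexible values, its mean is a polynomial in $q$. The derivative of this polynomial is the conditional mean of $\sum_{z\text{ flexible}}(Y_o^{z,1}(k)-Y_o^{z,0}(k))$. Integrating and applying \eqref{mtp}, we get
\begin{equation}\label{russo}
\int_0^1\E^q\Big[\one_{\{o\text{ flexible}\}}\sum_v\big(Y^{o,1}_v(k)-Y_v^{o,0}(k)\big)\Big]dq\le2\operatorname{diam}S .
\end{equation}

For $q\in(0,1)$, changing finitely many flexible values preserves null sets. By \textbf{A-3)}, each term of the sum in \eqref{russo} is therefore eventually constant in $k$. The terms are nonnegative, and the nonzero ones are bounded away from $0$. By Fatou's lemma, for a.e.\ $q$ the following holds a.s.: if $o$ is flexible, then for all but finitely many $v$ the trajectories $X_v^{o,0}$ and $X_v^{o,1}$ eventually coincide.

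Fix such a $q$. The same statement holds a.s.\ with $o$ replaced by any flexible node. By changing one value at a time, it also holds a.s.\ for every change of finitely many flexible values.

The subtrees at the children of the root form a Poisson process. Attach one more subtree, conditioned to be a star of flexible nodes with values $1$. The law of the enlarged tree is absolutely continuous with respect to $\P^q$. In this tree the original nodes evolve as $X^{\overline\xi}$. After the values on the star are changed to $0$, they evolve as $X^{\underline\xi}$. Consequently, a.s.\ there are integers $r\ge1$ and $\tau$ with
\begin{equation}\label{shield}
X_v^{\underline\xi}(k)=X_v^{\overline\xi}(k)=X^{\overline\xi}_v(k+2)\qquad\text{for all }|v|=r,\ k\ge\tau .
\end{equation}

For any $\xi\in\cY$ we have $X^{\underline\xi}\le X^\xi\le X^{\overline\xi}$. So, by \eqref{shield}, the trajectories $X_v^\xi$ with $|v|=r$ are determined by their values up to time $\tau+1$. These values depend only on $\xi$ and on the tree up to generation $r+\tau+2$ with its initial values. The trajectories in generation $r$, together with $\xi$, then determine $X_o^\xi$. Thus the whole map $R$ is determined by $r$, $\tau$, and a finite tree with values in $S$. There are countably many such data, and they do not involve $q$.
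\end{proof}

\subsection{A robust recursion on the tree}

Let $\mu=(\mu_x)_{x\in I}$ and $\mu'$ be measurable families of probability measures on $\cM$. Write $\mu\le\mu'$ if $\mu_x(A)\le\mu'_x(A)$ for all $x$ and all increasing Borel sets $A$.

A \emph{rule of depth} $\ell\ge2$ is a measurable map $\Theta$ with values in $\cM$ and the following input: a rooted tree cut at generation $\ell$, the labels and initial values in generations $0,\dots,\ell-1$, and messages $(m_z)_{|z|=\ell}$. We require that $\Theta$ be nondecreasing in the initial values and in the messages.

Let $(\Theta^q\mu)_x$ be the law of the output when the tree has law $\P^q_x$ and the $m_z$ are conditionally independent, each with law $\mu_y$, where $y$ is the label of the parent of $z$. Replacing one input law at a time shows that $\mu\le\mu'$ implies $\Theta^q\mu\le\Theta^q\mu'$. The stars make the dependence on $q$ strict.

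\begin{lem}\label{lem.gap}
There is $L_0$ such that for all $q<q'$ there is $\sigma(q,q')>0$ with the following property. Suppose that a rule $\Theta$ returns the root message on every star whose labels satisfy $d\le L_0$ and whose initial values are all $0$ or all $1$. Then
$$
(\Theta^q\mu)_x(A)\le(\Theta^{q'}\mu)_x(A)-\sigma(q,q')
$$
for all $\mu$, all $x$, and all increasing Borel sets $A\ne\emptyset,\cM$.
\end{lem}
\begin{proof}
By \textbf{W-3)}, we can choose $L_0$ so that the set $\{1/L_0\le d\le L_0\}$ has mass at least $1/2$ under every density $U(x,\cdot)$. Couple the data for $q$ and $q'$ monotonically, with the same tree and the same $m_z$. Then the outputs are ordered. With probability at least
$$
\sigma(q,q')=\frac{(c/L_0)^K}{K!}\Big(\tfrac12e^{-cL_0}\kappa(q'-q)\Big)^{K+1},
$$
the tree is a star with labels in this set, whose values are all $0$ for $q$ and all $1$ for $q'$. On this event the outputs are $\bot\notin A$ and $\top\in A$.
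\end{proof}

To \emph{pin} a node means to make it send $\top$, whatever it receives. Given $L$, call a node a \emph{hub} if its label satisfies $d>L$.

For given $L$ and $\ell$, we define a rule $\hat\Psi$ of depth $\ell$, modeled on the robust events of \cite{Rio}. Run \eqref{rec} from generation $\ell$ to the root, with all hubs in generations $0,\dots,\ell-1$ pinned. Do this for the given messages $(m_z)$, and also for each family obtained by replacing one $m_z$ with $\top$. Let $\hat\Psi((m_z))$ be the maximum of the resulting root messages.

\begin{lem}\label{lem.robust}
For a.e.\ $q\in(0,1)$ and every $\eps>0$, there are $L\ge L_0$ and $\ell\ge2$ such that
$$
\P^q_*\Big(\hat\Psi\big((R_z)_{|z|=\ell}\big)\le R\Big)\ge1-\eps .
$$
\end{lem}
\begin{proof}
Choose $q$ as in Lemma~\ref{lem.count}, and such that each of the monotone functions $q'\mapsto\P_*^{q'}(R\le m)$, $m\in\cM_0$, is continuous at $q$. This excludes a null set of $q$.

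Pin all hubs, and also pin each node independently with probability $1/L$. Let $R^L\ge R$ be the resulting root message. We claim that
\begin{equation}\label{sprinkle}
\lim_{L\to\infty}\P_*^q(R^L\ne R)=0 .
\end{equation}

Fix $q'>q$. Let $\Theta$ be the rule given by two steps of \eqref{rec}. Define $\tilde\Theta^q\mu$ like $\Theta^q\mu$, but with the above pins in generations $0$ and $1$. By \eqref{Px}, the $\P_x^q$-probability that these generations contain a pin tends to $0$ as $L\to\infty$, uniformly in $x$. Once it is below $\sigma(q,q')$, Lemma~\ref{lem.gap} gives $\tilde\Theta^q\mu\le\Theta^{q'}\mu$ for all $\mu$. By induction,
$$
(\tilde\Theta^q)^j\delta_\bot\le(\Theta^{q'})^j\delta_\bot,\qquad j\ge0 .
$$
The two sides are the laws of the root messages computed with $\bot$ in generation $2j$. As $j\to\infty$, these messages increase to $R^L$ and $R$, respectively. Using the increasing set $\{m':m'\not\le m\}$ and \eqref{Px}, we obtain $\P_*^q(R^L\le m)\ge\P_*^{q'}(R\le m)$. Hence, for $m\in\cM_0$,
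$$
\limsup_{L\to\infty}\P^q_*(R=m,\ R^L\ne m)\le\P_*^q(R\le m)-\P_*^{q'}(R\le m).
$$
Let $q'\downarrow q$, and sum over $m\in\cM_0$ using dominated convergence. This proves \eqref{sprinkle}.

Fix $L\ge L_0$ with $\P^q_*(R^L\ne R)<\eps/2$. Call a node $z$ pivotal if pinning $z$ together with all hubs changes the root message. If there are infinitely many pivotal nodes, the independent pins a.s.\ hit one of them, and then $R^L\ne R$. We also have $R^L\ne R$ if pinning the hubs alone changes the root message.

Thus, with probability greater than $1-\eps/2$, the hubs alone do not change $R$ and there are finitely many pivotal nodes. For large $\ell$, with probability at least $1-\eps$ this holds and generation $\ell$ contains no pivotal node. On that event, every message in the maximum defining $\hat\Psi((R_z))$ is at most $R$.
\end{proof}

Fix a value $q$ for which Lemmas~\ref{lem.count} and~\ref{lem.robust} hold, and put $\sigma=\sigma(0,q)$. Fix $L$ and $\ell$ from Lemma~\ref{lem.robust} with error $\sigma/(2C_W)$.

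Let $\eps>0$. By Lemma~\ref{lem.count}, there is a finite set $\cF\subset\cM$ such that
\begin{equation}\label{F}
\P_*^q\big(R_z\in\cF\text{ for all }|z|=\ell\big)\ge1-\frac{\sigma}{2C_W},\qquad
\P^q\big(R_z\in\cF\text{ for all }|z|=1\big)\ge1-\eps .
\end{equation}
We enlarge $\cF$ so that it contains $\bot$ and $\top$ and is closed under minima. Let $Q(m)$ be the least element of $\cF$ that is greater than or equal to $m$. The map $Q$ is nondecreasing.

On any locally finite graph, a directed edge $e=(v\to w)$ determines a rooted tree. Its nodes are the nonbacktracking walks $v=v_0,v_1,\dots$ with $v_1\ne w$. Given messages $m=(m_e)$ on the directed edges, let $\hat\Psi_e(m)$ be the output of $\hat\Psi$ on this tree when the walk $(v_0,\dots,v_\ell)$ carries $m_{v_\ell\to v_{\ell-1}}$. Define
\begin{equation}\label{iter}
m^0_e=\bot,\qquad m_e^{j+1}=Q\big(\hat\Psi_e(m^j)\big).
\end{equation}
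Each $m^j_e$ depends only on a ball of bounded radius around $e$. The sequence $m^j_e$ is nondecreasing in $j$ and lies in the finite set $\cF$. It is therefore eventually constant.

\begin{lem}\label{lem.dom}
For every $j$ and every bounded nondecreasing Borel function $H$,
$$
\E^0H\big(\Psi_0(a_o;(m^j_{z\to o})_{z\sim o})\big)\le\E H(X^{\lambda'}_o)+2\eps\|H\|_\infty .
$$
\end{lem}
\begin{proof}
Let $\Theta=Q\circ\hat\Psi$, and let $\mu_x$ be the law of $Q(R)$ under $\P^q_x$. By the branching property, $(\Theta^q\mu)_x$ is the law of $\Theta((Q(R_z))_{|z|=\ell})$ under $\P_x^q$. By Lemma~\ref{lem.robust}, \eqref{F}, and \eqref{Px}, this message is at most $Q(R)$ with probability at least $1-\sigma$. So $(\Theta^q\mu)_x(A)\le\mu_x(A)+\sigma$ for every increasing Borel set $A$.

Lemma~\ref{lem.gap} applies to $\Theta$, since $L\ge L_0$, $\ell\ge2$, and $\bot,\top\in\cF$. It removes the error $\sigma$ and gives
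$$
\Theta^0\mu\le\mu .
$$
Since $\delta_\bot\le\mu$, induction yields $(\Theta^0)^j\delta_\bot\le\mu$ for all $j$.

Given the label $x$ and the degree of the root, the messages $m^j_{z\to o}$ are independent under $\P^0$, with law $((\Theta^0)^j\delta_\bot)_x$. The left-hand side in the lemma is therefore at most $\E^qH(\Psi_0(a_o;(Q(R_z))_{|z|=1}))$. By \eqref{read} and \eqref{F}, this is at most $\E^qH(X_o)+2\eps\|H\|_\infty$. Finally, $\lambda'$ dominates $\lambda^q$.
\end{proof}

\subsection{From the tree to the graph}\label{sec.transfer}

On $\Gamma_n$, the iteration \eqref{iter} is momentarily at rest on most edges after a bounded number of steps. We now show that the remaining edges do little harm.

Let $\Gamma_n'$ be the subgraph induced by the nodes that are not hubs. Call a set $Z$ of its nodes \emph{closed} if every nonbacktracking walk in $\Gamma_n'$ of length at most $4\ell$ with both ends in $Z$ stays in $Z$.

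\begin{lem}\label{lem.closed}
There is $\eta>0$ such that w.h.p.\ every set $Z_0$ of at most $\eta n$ nodes of $\Gamma_n'$ lies in a closed set of size at most $(8\ell+2)|Z_0|$.
\end{lem}
\begin{proof}
Given the labels, the edge probabilities in $\Gamma'_n$ are at most $C_WL^2\rho_n=O(1/n)$. By Lemma~\ref{lem.sparse}, there is $\eta'>0$ such that w.h.p.\ every set of $j\le\eta'n$ nodes spans at most $(1+\frac1{8\ell})j$ edges of $\Gamma_n'$. Put $\eta=\eta'/(16\ell+4)$.

Start from $Z_0$. If the current set is not closed, there is a nonbacktracking walk of length at most $4\ell$ whose ends lie in the set and whose interior is nonempty and lies outside it. Add the $i<4\ell$ interior nodes. Each of them has two distinct neighbors on the walk, and some edge of the walk joins a new node to an old one. Hence the number of spanned edges grows by at least $i+1$.

Suppose that $N$ nodes have been added in total and that the set has at most $\eta'n$ nodes. Then
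$$
\Big(1+\frac1{4\ell}\Big)N\le\Big(1+\frac1{8\ell}\Big)(N+|Z_0|),
$$
so $N\le(8\ell+1)|Z_0|$. In particular, the set has at most $\eta'n/2$ nodes, and for large $n$ the next step cannot take it above $\eta'n$. The bound on $N$ therefore persists until the process stops.
\end{proof}

\begin{lem}\label{lem.repair}
Let $Z$ be closed. Suppose that $m_e\ge\hat\Psi_e(m)$ for every directed edge $e=(v\to w)$ of $\Gamma_n$ with $v\notin Z$. Then $R_{v\to w}\le m_{v\to w}$ whenever the distance from $v$ to $Z$ exceeds $\ell$.
\end{lem}
\begin{proof}
Call $(v\to w)$ \emph{spoiled} if there is a nonbacktracking walk in $\Gamma'_n$ from $v$ to $Z$, of length between $0$ and $\ell$, whose first step is not to $w$. Put $m'_e=\top$ on spoiled edges and $m'_e=m_e$ on the others. Let $\Psi^\ell$ denote $\ell$ iterations of \eqref{rec}. We claim that $m'\ge\Psi^\ell(m')$.

Let $e=(v\to w)$. If $e$ is spoiled, then $m'_e=\top$. If $v$ is a hub, then $m'_e\ge\hat\Psi_e(m)=\top$. Assume that neither is the case, so that $v\notin Z$.

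Pinning the hubs can only increase $\Psi^\ell_e(m')$. After they are pinned, replacing $m$ by $m'$ matters only at those walks $(v_0,\dots,v_\ell)$ from $e$ that lie in $\Gamma_n'$ and for which $(v_\ell\to v_{\ell-1})$ is spoiled. Such a walk avoids $Z$, because $e$ is not spoiled. It extends without backtracking to $Z$ in at most $\ell$ further steps.

Suppose there were two such walks, and let $v_i$ be the last node of their common initial segment. Joining their extensions at $v_i$ gives a nonbacktracking walk in $\Gamma_n'$ from $Z$ to $Z$, of length at most $4\ell$, through $v_i\notin Z$. This is impossible because $Z$ is closed. So there is at most one such walk, and the definition of $\hat\Psi$ gives
$$
\Psi^\ell_e(m')\le\hat\Psi_e(m)\le m_e=m'_e .
$$
This proves the claim. By monotonicity, $m'\ge\Psi^{j\ell}(m')$ for all $j$, and the right-hand side converges to $R$.
\end{proof}

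\begin{proof}[Proof of Theorem~\ref{thm.aut}]
Run \eqref{iter} on $\Gamma_n$ with the initial law $\lambda$. For $j\ge1$, let $Z_0^j$ be the set of nodes $v$ such that $m^{j+1}_{v\to w}\ne m^j_{v\to w}$ for some $w\sim v$. It contains no hubs. Membership in $Z_0^j$ is a local property, and on $\cT$ each sequence $m^j_e$ is eventually constant. By Lemma~\ref{lem.local},
\begin{equation}\label{small}
\lim_{j\to\infty}\limsup_{n\to\infty}\E|Z^j_0|/n=0 .
\end{equation}

Let $Z^j$ be the smallest closed set containing $Z_0^j$. By Lemma~\ref{lem.closed} and Markov's inequality, \eqref{small} holds for $Z^j$. For every $A$, a set $Z$ has at most $A|Z|+\sum_i\deg(i)\one_{\{\deg(i)>A\}}$ neighbors. Since the degrees are uniformly integrable, \eqref{small} also holds for the set $N^j$ of nodes within distance $\ell+1$ of $Z^j$.

For $e=(v\to w)$ with $v\notin Z^j$ we have $m^j_e=m_e^{j+1}\ge\hat\Psi_e(m^j)$. By Lemma~\ref{lem.repair} and \eqref{read},
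$$
X_{ni}^\lambda\le\Psi_0\big(a_i;(m^j_{z\to i})_{z\sim i}\big)\qquad\text{for all }i\notin N^j .
$$
This inequality holds at all times, and its right-hand side depends only on a ball of bounded radius around $i$. Apply $H$ and average over $i$. By Lemmas~\ref{lem.local} and~\ref{lem.dom},
$$
\limsup_{n\to\infty}\E H(X_{n1}^\lambda)\le\E H(X_o^{\lambda'})+2\|H\|_\infty\Big(\eps+\limsup_{n\to\infty}\E|N^j|/n\Big).
$$
Let $j\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{The heat equation and majority dynamics}

\begin{proof}[Proof of Theorem~\ref{thm.late} for $c<\infty$]
Take $\delta$ and a small $h$ as in Lemma~\ref{lem.aut}. Choose $b\in[s+\delta,s'-\delta]$ so that none of the numbers $a+h(f(a)+b)$, $a\in S$, lies midway between two consecutive points of $S$.

The automaton \eqref{aut} satisfies \textbf{A-1)} and \textbf{A-3)} by Lemma~\ref{lem.aut}. Since $D(0)=0$, we have $\varphi(a)=\operatorname{rd}(a+h(f(a)+b))$. One deviating neighbor among $K+1$ changes the argument of $\operatorname{rd}$ by $O(1/K)$. By the choice of $b$, \textbf{A-2)} holds for large $K$.

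Let $\lambda$ and $\lambda'$ be the initial laws given by $\operatorname{rd}(g_p)$ and $\operatorname{rd}(g_{p'})$. For $a\in S\cap(0,1]$, we have $\operatorname{rd}(g)\ge a$ exactly when $g>a-h^2/2$. Thus \eqref{strict} gives $\lambda\prec\lambda'$.

Apply Theorem~\ref{thm.aut} to $H_T(X)=\sup_{k\ge T/h-1}X(k)$. Together with Lemma~\ref{lem.aut}, it gives
$$
\limsup_{n\to\infty}\E\sup_{t\ge T}u^{s,p}_{n1}(t)\le\E H_T(X_o^{\lambda'})+h^2 .
$$
As $T\to\infty$, the right-hand side tends to $\E X_o^{\lambda'}(\infty)+h^2\le\theta(s',p')+2h^2$. Using the infimum in place of the supremum, we find in the same way that the left-hand side of \eqref{late-low} is at least $\E X^\lambda_o(\infty)-h^2\ge\theta(s,p)-2h^2$. Let $h\to0$.
\end{proof}

This completes the proofs of Theorems~\ref{thm.div} and~\ref{thm.bdd}.

\begin{proof}[Proof of Theorem~\ref{thm.maj}]
The majority rule satisfies \textbf{A-1)}, and it satisfies \textbf{A-2)} with $\varphi(a)=a$ and $K=2$. By \cite[\S2]{BCOTT}, if a random rooted graph with initial opinions satisfies the mass transport principle and has finite mean degree, then the opinion at the root a.s.\ has eventual period at most two. This gives \textbf{A-3)}.

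Let $H_T^+$ be the sum of the suprema of $X(k)$ over even $k\ge T$ and over odd $k\ge T$. Define $H_T^-$ in the same way with infima. By Theorem~\ref{thm.aut},
$$
\lim_{T\to\infty}\limsup_{n\to\infty}\E\big(H_T^+-H_T^-\big)(X_{n1})\le\vartheta(p+\delta)-\vartheta(p-\delta).
$$
We have $H_T^+-H_T^-\ge1$ if $X(k+2)\ne X(k)$ for some $k\ge T$. Letting $\delta\to0$ proves the first statement. The second follows from the first and Lemma~\ref{lem.local}, since $X_{ni}(2T)$ is a local function.
\end{proof}

\section{Discussion}

\subsection{Failure at a tipping point}

The approximation can fail even when the source does not depend on $n$. Let
$$
W\equiv1,\quad\rho_n=n^{-1/2},\quad D(u)=u,\quad f(u)=u(1-u)(u-\tfrac12),\quad s=0,\quad g=\one_{(0,1/2]} .
$$
By symmetry, the solution of \eqref{climit} has mean $1/2$ at all times. Since $f'\le1/4$, it converges to the constant $1/2$.

W.h.p.\ $\Gamma_n$ is connected and the second eigenvalue of its random walk is below $1/2$ \cite{CLV}. On such a graph the degree-weighted variance of $u_n$ decays exponentially, again because $f'\le1/4$. Hence $u_n$ converges to one of the constants $0$, $1/2$, and $1$.

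Two distinct ordered solutions cannot both converge to $1/2$. Indeed, the degree-weighted sum of their differences is positive, and it is nondecreasing once both are near $1/2$. So the vectors in $\{0,1\}^n$ that are attracted to $1/2$ form an antichain. The initial vector is uniform on $\{0,1\}^n$ and independent of $\Gamma_n$. By Sperner's theorem, it lies in this antichain with probability $O(n^{-1/2})$. Thus w.h.p.\ the network ends at $0$ or at $1$, and \eqref{main-div} fails.

\subsection{Other parameters and open questions}

The constant source is only a convenient parameter. Let $c=\infty$, and let $f_a$ be any family of admissible reactions such that $f_a(u)$ is strictly increasing in $a$ for each $u$. If $a<a'$, then on a given compact interval $f_a+\delta\le f_{a'}-\delta$ for some $\delta>0$. The jumps at $s=0$ of the responses for different $f_a$ therefore occupy disjoint open intervals. Hence \eqref{main-div} holds with $s=0$ for all but countably many $a$.

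Our results give no rate of convergence, and they do not decide whether a prescribed parameter value is a tipping point. That question now involves the limiting model alone. For example, if $W\equiv1$ and $\vartheta$ is continuous at $1/2$, then Theorem~\ref{thm.maj} and symmetry show that unbiased majority dynamics on $G(n,c/n)$ ends with asymptotically equal numbers of the two opinions, as conjectured in \cite{BCOTT}. Finally, the comparison principle is used throughout, so the Kuramoto coupling $D(u)=\sin u$ with arbitrary initial phases is not covered.

\end{document}
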